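\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FD}{\mathrm{FD}}
\newcommand{\FDh}{\widehat{\mathrm{FD}}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\net}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nP}[1]{\lVert#1\rVert_P}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Marginal false discovery rate control for the lasso\\ under arbitrary dependence among noise features}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The marginal false discovery rate of the lasso is estimated by a formula derived for uncorrelated noise features. Its use rests on the belief that dependence can only make the formula conservative. We show that this belief is false for logistic regression, and that it becomes a theorem once a vanishing Gaussian offset is added to the linear predictor. Without the offset, the lasso can select $n/6$ noise features when the formula predicts at most $n^{0.7}$. With it, the realized number of selected noise features is, with high probability, at most $1+o(1)$ times the formula plus a polylogarithmic term, and uncorrelated features attain the leading term. The noise features must be bounded and independent of the rest of the data, but their joint distribution is otherwise arbitrary and unknown. The result covers logistic and Cox regression, needs no eigenvalue condition and no correct model, allows $p$ to be exponential in a power of $n$, and holds for a nearly linear number of false selections. It therefore controls the false discovery proportion when the penalty is chosen from the data.
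\end{abstract}

\section{Introduction}

An analyst who fits a lasso model usually wants to know how many of the selected features are pure noise. \citet{Breheny} proposed a simple answer for linear regression, and \citet{MB} extended it to likelihood-based models: add up, over all features, the probability that a normal score exceeds the penalty. Dividing by the model size gives an estimate of the marginal false discovery rate (mFDR).

The theory in both papers takes the number of features $p$ to be fixed and the noise features to be uncorrelated. The applications satisfy neither condition. Both papers leave growing $p$ as an open problem, and both argue that uncorrelated noise is the worst case, citing simulations and, in the first paper, a calculation for $p=2$. \citet{Drysdale} make a similar claim under an assumed tail approximation. The claim is a strong one, because nothing like it holds for univariate testing. There, the number of false discoveries need not concentrate under dependence, and the standard general guarantee costs a factor $\log p$ \citep{BY}. The uncorrected procedure can fail even for correlated Gaussian statistics \citep{Dobriban,Lei}.

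Existing lasso theory does not decide the question. Bounds on the model size under sparse eigenvalue conditions lose constant factors \citep{ZH,BC}. \citet{BZ} show that the model size concentrates for general designs, but with Gaussian errors and without identifying its mean. Exact descriptions are available for well-conditioned Gaussian designs \citep{CMW}. Universality theorems extend such descriptions to independent entries \citep{HS}, block or linear dependence \citep{LS,MP}, and sub-Gaussian features with nearly normal projections \citep{MS}. Model-X knockoffs \citep{Candes} address a stronger, conditional error rate, but require the joint distribution of the features.

Here we settle the question without restricting the dependence among the noise features. The claim is false as stated: we construct a logistic regression in which the mFDR rule has false discovery rate tending to one at every nominal level (Theorem~\ref{Thm:fail}). However, it suffices to fit the model with a small random offset. After this change, uncorrelated noise is asymptotically the worst case among all bounded distributions, for every smooth convex likelihood, and the estimate bounds the realized number of false discoveries (Theorem~\ref{Thm:main}).

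\section{Marginal false discovery rates}

Let $y$ be the outcome for $n$ observations, and divide the columns of the $n\times p$ feature matrix as $X=(X_A,X_N)$. The block $X_N$ consists of $p_0$ \emph{noise features}, which are jointly independent of $(y,X_A)$. These are the variables of type $C$ in the causal diagram of \citet{MB}. The block $X_A$ holds everything else, including causal features and features that are merely correlated with them. The division is unknown to the analyst. If $S$ is the selected set, the number of marginal false discoveries is $V=|S\cap N|$.

\subsection{Penalized likelihood optimization with an offset}

Write the negative log-likelihood as a convex function $f:\R^n\to\R$ of the linear predictor, bounded below. An intercept and any other unpenalized covariates are profiled out of $f$. Draw $\xi\sim N(0,I_n)$ independently of the data, and let $\hat\beta$ minimize
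\begin{equation}\label{eq:obj}
Q(\beta)=\tfrac1n f(X\beta+\sigma\xi)+\lambda\|\beta\|_1 .
\end{equation}
The ordinary lasso has $\sigma=0$. If there are several minimizers, we take the lexicographically first. Its active columns are linearly independent, since otherwise it could be moved both ways along a null vector without changing $Q$.

Let $U=X_N\hat\beta_N$ be the part of the fit due to noise features, and let $|\cdot|$ denote the Euclidean norm. The purpose of the offset is to tie the unstable count $V$ to the stable quantity $\xi^TU$.

\begin{lemma}\label{Lem:offset}
For any fixed $X$ and $f$, any $\sigma>0$ and any $\theta>-1$,
\[
\E_\xi\exp\Big\{V\log(1+\theta)+\frac{\theta}{\sigma}\,\xi^TU-\frac{\theta^2}{2\sigma^2}|U|^2\Big\}=1 .
\]
\end{lemma}

\begin{proof}
Regard the solution as a function of $u=\sigma\xi$. Let $C_s$ be the set of $u$ for which $\hat\beta_N$ has sign vector $s$. Suppose that the solution at $u\in C_s$ is $(\alpha,b)$, and that $b'$ also has sign vector $s$. Then the solution at $u+X_N(b-b')$ is $(\alpha,b')$. Indeed, the linear predictor and the signs are unchanged, so small displacements of the coefficients change $Q$ by the same amounts in the two problems. By convexity, small displacements determine whether a point is the lexicographically first minimizer.

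Thus $C_s$ contains the cone $\{u+U(u)-X_Nb':\operatorname{sign}b'=s\}$, and the map $u\mapsto u+U(u)$ is constant on it. This cone is open in an affine space parallel to the $V$-dimensional span of the active noise columns. Any two of its translates in that space intersect, so $C_s$ meets the space in exactly one such cone. The map $u\mapsto u-\theta U(u)$ dilates the cone about its apex by $1+\theta$. If $\phi_\sigma$ is the $N(0,\sigma^2I_n)$ density, Fubini's theorem gives
\[
\int_{C_s}(1+\theta)^V\phi_\sigma(u-\theta U(u))\,du=\int_{C_s}\phi_\sigma(u)\,du .
\]
Summing over $s$ proves the identity.
\end{proof}

To first order in $\theta$, this is a version of the degrees of freedom formula for the lasso \citep{ZHT,TT}. Perturbing the data to measure degrees of freedom goes back to \citet{Ye}. Related changes of variables appear in \citet{Zhou} and in randomized selective inference \citep{Tian}.

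\subsection{Marginal false discovery rate bounds under arbitrary dependence}

Let $\hat r=-\nabla f(X\hat\beta+\sigma\xi)$ be the vector of residuals, and define
\begin{equation}\label{eq:fd}
\FDh=2p\,\Phi\Big(-\frac{n\lambda}{|\hat r|}\Big).
\end{equation}
The estimate of \citet{MB} is $\FDh_{\rm MB}=2\sum_j\Phi(-n\lambda/\sqrt{\hat v_j})$, where $\hat v_j=x_j^T\widehat Wx_j$ and $\widehat W=\nabla^2f$ at the fit. Following \citet{Drysdale}, we use the empirical score variance $|\hat r|^2$ in place of $\hat v_j$, because we do not assume that the model is correct.

Let $r$ be the residual vector when \eqref{eq:obj} is minimized using $X_A$ alone, and put
\[
\tau=\frac{|r|}{\sqrt n},\qquad \kappa=-\frac{\xi^Tr}{n\sigma},\qquad \FD_0=2p\,\Phi\Big(-\frac{n\lambda}{|r|}\Big).
\]
We use three conditions. They involve a parameter $M$, which may be thought of as a power of $\log(np)$, and an absolute constant $C$.

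\begin{description}[labelindent=0.5cm,leftmargin=*]
\item[(A1)] Bounded noise features: the rows of $X_N$ are independent and identically distributed, and each entry has mean $0$, variance $1$ and absolute value at most $M$.
\item[(A2)] Smooth loss: $\nabla f$ is $M$-Lipschitz and $\|\nabla f\|_\infty\le M$.
\item[(A3)] No saturation at $\lambda$: $\ \tau\ge1/M$, $\ \kappa\ge 1/M$, $\ \sqrt n\lambda\ge\tau$ and $\FD_0\le n/M^C$.
\end{description}

(A1) restricts the noise features only one at a time. They may be duplicated, discrete, or nonlinearly related. (A2) is discussed in Section~\ref{Sec:models}. (A3) is an event concerning the model without noise features, and does not involve their distribution. Its main requirement is that the predicted number of false discoveries be smaller than $n$ by a polylogarithmic factor. The lasso never selects more than $n$ features, so this is close to the whole range of interest.

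The quantity $\kappa$ measures curvature. By Stein's identity, its mean is the expected average diagonal entry of the Hessian of the loss after $X_A$ has been profiled out. Wherever the fit is differentiable in the offset, that Hessian differs from $\nabla^2f$ by a matrix whose rank is at most the number of active coefficients. Thus the condition on $\kappa$ asks that $X_A$ alone neither separate nor interpolate the data.

\begin{theorem}\label{Thm:main}
There is an absolute constant $C$ with the following property. Assume (A1) and (A2), with $\max\{C,\log(np)\}\le M\le n^{1/C}$ and $1/M\le\sigma\le1$. For each $\lambda>0$, outside an event of probability at most $e^{-M}$, condition (A3) implies
\begin{equation}\label{eq:main}
V\le(1+M^{-1})\,\FDh+M^C .
\end{equation}
If the noise features are pairwise uncorrelated, it also implies $|V-(p_0/p)\FDh|\le M^{-1}\FDh+M^C$.
\end{theorem}

The main work is the following estimate, which is proved in Section~\ref{Sec:proof}.

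\begin{proposition}\label{Prop:main}
In the setting of Theorem~\ref{Thm:main}, let $k=\FD_0+M^{C/4}$. Outside an event of probability at most $e^{-M}/2$, condition (A3) implies that every minimizer of \eqref{eq:obj} satisfies
\[
|U|\le k/M^6,\qquad |\FDh-\FD_0|\le k/M^2,\qquad -\xi^TU/\sigma\le \FD_0+k/M^2 .
\]
For uncorrelated noise features, $-\xi^TU/\sigma$ is within $k/M^2$ of $(p_0/p)\FD_0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
By Markov's inequality, outside an event of probability $e^{-M}/2$, the exponent in Lemma~\ref{Lem:offset} is at most $2M$ for all $\theta=\pm2^{-l}$ with $1\le l\le2M$. Choose such a $\theta$ in $[M^4/k,2M^4/k]$, so that $\theta\le M^{-3}$. Using both $\theta$ and $-\theta$ gives
\[
(1-\theta)V-e\le-\xi^TU/\sigma\le(1+\theta)V+e,\qquad e=\frac{\theta|U|^2}{2\sigma^2}+\frac{2M}{\theta}\le\frac{k}{M^2}.
\]
Both claims now follow from Proposition~\ref{Prop:main}, which also gives $k\le2(\FDh+M^{C/4})$.
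\end{proof}

The bound transfers to $\FDh_{\rm MB}$ whenever the model-based variances are adequate: if $\min_j\hat v_j\ge(1-M^{-4})|\hat r|^2$, then $\FDh\le(1+M^{-1})\FDh_{\rm MB}+1$ by \eqref{eq:tail} below.

Because the failure probability is exponentially small, $\lambda$ may be chosen from the data. For any fixed grid of at most $e^{M/2}$ values, with probability at least $1-e^{-M/2}$, inequality \eqref{eq:main} holds at all grid values satisfying (A3). If Algorithm~\ref{Alg} stops at such a value, its output satisfies
\[
\frac{V}{|S|}\le(1+M^{-1})\,q+\frac{M^C}{|S|}.
\]
The false discovery proportion is thus at most $q+o(1)$ when $M\to\infty$ and $|S|\gg M^C$. If the right side of \eqref{eq:main} replaces $\FDh$ in the algorithm, the proportion is at most $q$, with no condition on $|S|$.

\begin{algorithm}[ht]
\caption{mFDR control with a random offset}\label{Alg}
\begin{algorithmic}
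\State Draw $\xi\sim N(0,I_n)$ once
\For{each $\lambda$ in the grid}
\State Fit the lasso with offset $\sigma\xi$, giving the selected set $S_\lambda$ and residuals $\hat r_\lambda$
\State $\FDh_\lambda\gets2p\,\Phi(-n\lambda/|\hat r_\lambda|)$
\EndFor
\State \textbf{return} $S_\lambda$ for the smallest $\lambda$ with $\FDh_\lambda\le q|S_\lambda|$, or $\emptyset$ if there is none
\end{algorithmic}
\end{algorithm}

\subsection{Likelihood models}\label{Sec:models}

\subsubsection{Logistic regression}

The residuals lie in $[-1,1]$ and $\nabla^2f\preceq I/4$, so (A2) always holds. Profiling out unpenalized covariates preserves (A2).

\subsubsection{Cox regression}

Let $d_i$ be the event indicators. For each event $e$, let $\pi_e$ be the probability vector proportional to the relative risks on its risk set. Then $\nabla f=\sum_e\pi_e-d$, and
\[
\nabla^2f=\sum_e\{\operatorname{diag}(\pi_e)-\pi_e\pi_e^T\}\preceq\operatorname{diag}(d+\nabla f).
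\]
Hence $\nabla^2f\preceq MI$ wherever $\|\nabla f\|_\infty\le M/2$. The same is true for least squares, and for Poisson regression with counts at most $M/2$. For all these losses, Theorem~\ref{Thm:main} holds without (A2), provided that we add to (A3) the requirement $\|r\|_\infty,\|\hat r\|_\infty\le M/2$.

To see this, put $\tilde f(\eta)=\min_w\{f(w)+\frac M2\|\eta-w\|_1\}$. A minimizing $w$ has $\|\nabla f(w)\|_\infty\le M/2$, so
\[
\tilde f(\eta+h)\le\tilde f(\eta)+\nabla f(w)^Th+M|h|^2/2+o(|h|^2).
\]
Thus $\tilde f$ and $M|\eta|^2/2-\tilde f$ are both convex, and $\tilde f$ satisfies (A2). Moreover, $\tilde f$ and $f$ have the same value and gradient wherever $\|\nabla f\|_\infty\le M/2$. Under the added requirement, both fits are therefore also minimizers for $\tilde f$. We apply Lemma~\ref{Lem:offset} to $f$ and Proposition~\ref{Prop:main} to $\tilde f$.

\section{Comparison with a Gaussian model}\label{Sec:proof}

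In this section we prove Proposition~\ref{Prop:main}. We show that the optimal value of the lasso is close to that of a Gaussian least-squares problem, and that it cannot much exceed the Gaussian value when the score is moved in the direction $\xi$. The difference between the two values bounds $\xi^TU$. The main difficulty is that linear combinations of arbitrarily dependent features can be large on a few observations. We show that these large values have low complexity and can be separated from the rest.

\subsection{Notation and reductions}

Condition on $(y,X_A)$, and let $L(u)=\min_\alpha\{f(u+X_A\alpha)+n\lambda\|\alpha\|_1\}$. This function is convex and inherits (A2). We have $r=-\nabla L(\sigma\xi)$ and $\hat r=-\nabla L(\sigma\xi+U)$. Define
\[
\varphi(w)=L(\sigma\xi+w)-L(\sigma\xi)+r^Tw .
\]
Then $\varphi$ is convex and nonnegative, and $|\nabla\varphi|^2\le2M\varphi$. In particular, $\sqrt\varphi$ is $\sqrt M$-Lipschitz.

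Let $P$ be the law of a row of $X_N$. For a function $h$ of a row, write $h(X)\in\R^n$ for its values on the sample. Put $\ip{h}{h'}=n\E_P[hh']$, with norm $\nP{\cdot}$. Let $g_b(x)=x^Tb/\sqrt n$, so that the functions $a_j=g_{e_j}$ have norm one. With $\gamma=\sqrt n\lambda$, the vector $\hat b=\sqrt n\hat\beta_N$ maximizes the concave function
\[
G(b)=r^Tg_b(X)-\varphi(g_b(X))-\gamma\|b\|_1,\qquad\text{and}\qquad U=g_{\hat b}(X).
\]

We write $a\lesssim b$, or $a=\Ot(b)$, if $|a|\le M^cb$ for an absolute constant $c$. Set $\eps=M^{-C/80}$ and $\delta=\eps^7$. \emph{The exponents hidden by $\lesssim$ never depend on $C$}, and $C$ is chosen last. Let $K$ be the power of two in $[M^{10}k,2M^{10}k)$, and let $\omega=\sqrt{K/(n\delta)}$. Under (A3),
\begin{equation}\label{eq:scales}
\eps^{-20}\le K\le\eps^{40}n,\qquad \omega\le\eps^{16},\qquad n\delta\omega^2=K .
\end{equation}
For $C$ large, each error $\Ot(\eps K)$ below is at most $k/M^3$.

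An event is \emph{typical} if it fails with probability $O(e^{-2M})$. There are at most $2M$ possible values of $K$, and we use a bounded number of typical events for each. We may therefore treat $K$ as fixed. Typically $|\xi|\le2\sqrt n$ and $\|\xi\|_\infty\le M$. By Hoeffding's inequality, typically $\max_j|r^Ta_j(X)|\le M^3$ and $\max_j|\xi^Ta_j(X)|\le M^3$. If $\gamma>M^3$, then $\hat b=0$ and $\FDh=\FD_0<1$, and there is nothing to prove. So assume $\gamma\le M^3$, which gives $1\le\gamma/\tau\le M^4$.

We may also assume that $P$ has at most $\lceil e^{20M}\rceil$ support points, with entries bounded by $2M$. To see this, draw that many rows from $P$ and then resample $n$ of them with replacement. The law of the sample changes by at most $n^2e^{-20M}$ in total variation. Typically, the means and second moments of the large sample are within $e^{-9M}$ of those of $P$. Restandardizing it, and whitening it in the uncorrelated case, changes each entry by at most $e^{-7M}$. For $\|b\|_1\le K$, this moves $g_b(X)$ by at most $n^{-6}$, which is negligible in every estimate below.

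Finally, write $F(x)=2p\Phi(-x)$. The normal hazard at $x\ge0$ is at most $x+1$, so
\begin{equation}\label{eq:tail}
F(x-d)\le e^{d(x+1)}F(x),\qquad 0\le d\le x .
\end{equation}

\subsection{The Gaussian model}

Let $z$ be a standard Gaussian vector in the finite-dimensional space with inner product $\ip{\cdot}{\cdot}$. For $t>0$, let $s$ be the projection of $tz$ onto the polyhedron $\{s:\max_j|\ip{a_j}{s}|\le\gamma\}$. Put $h=tz-s$ and $D_\gamma(t)=\E\nP{h}^2/2$. Lasso duality \citep[see][]{TT} gives
\begin{equation}\label{eq:dual}
\max_b\Big\{t\ip{z}{g_b}-\frac\kappa2\nP{g_b}^2-\gamma\|b\|_1\Big\}=\frac{\nP{h}^2}{2\kappa},
\end{equation}
and a maximizer $b^*$ satisfies $g_{b^*}=h/\kappa$.

\begin{lemma}\label{Lem:gauss}
For every unit vector $w$ and $x>0$, each of $|\ip{w}{s}|$ and $|\ip{w}{h}|$ is at least $x$ with probability at most $2\Phi(-x/t)$. Moreover, $D_\gamma'(t)\le t(p_0/p)F(\gamma/t)$, with equality if the $a_j$ are orthogonal. Hence $D_\gamma(t)\le t^2F(\gamma/t)/2$.
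\end{lemma}

\begin{proof}
Both $\ip{w}{s}$ and $\ip{w}{h}$ are odd, $t$-Lipschitz functions of $z$. They have median zero, and the tail bound follows from the Gaussian isoperimetric inequality. By Stein's identity, $D_\gamma'(t)=\E\ip{z}{h}$ is $t$ times the expected codimension of the face containing $s$. This codimension is at most the number of $j$ with $|\ip{a_j}{s}|\ge\gamma$, and the tail bound applies to each $j$. For orthogonal $a_j$, both inequalities are equalities.
\end{proof}

\subsection{Separating the large values}

We use Maurey's sampling argument in the supremum norm, as in \citet{RV}. For $u>0$, let $\net(u)$ be the set of averages of $m=\lceil400M^3K^2/(nu^2)\rceil$ vectors from $\{0,\pm Ke_j\}$. Then
\begin{equation}\label{eq:net}
\log|\net(u)|\lesssim1+K^2/(nu^2).
\end{equation}
Given $\|b\|_1\le K$, sample each vector as $K\operatorname{sign}(b_j)e_j$ with probability $|b_j|/K$, and as $0$ with the remaining probability. By Hoeffding's inequality, for any given collection of at most $e^{30M}$ vectors $w$, some resulting average $b'$ satisfies
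\begin{equation}\label{eq:maurey}
|w^T(b-b')|\le\sqrt n\,u\,\|w\|_\infty/(2M)\quad\text{for all }w\text{ in the collection}.
\end{equation}
We always include the support of $P$, so that $\sup|g_b-g_{b'}|\le u$. We also include $\operatorname{sign}(b)$, which controls $\|b'\|_1-\|b\|_1$.

A \emph{cell} is a choice of $b_0\in\net(\eps^2\omega)$ and $\mu_0\in\omega\mathbb Z$ such that the set $J=\{|g_{b_0}-\mu_0|>3\omega\}$ has $P(J)\le3M\delta$. For a cell, let $\Gamma$ be the orthogonal projection $\Gamma h=(h-\E_P[h\mid J^c])\one_{J^c}$, and put
\[
\rho=(I-\Gamma)g_{b_0}.
\]
Thus $\rho$ equals $g_{b_0}$ on $J$. On $J^c$ it equals a constant $m_0$ with $|m_0-\mu_0|\le3\omega$.

A \emph{pair} is a cell together with some $b_1\in\net(\eps\sqrt{K/n})$ such that
\[
\sup|g_{b_1}-g_{b_0}|\le2\eps^2\omega\qquad\text{and}\qquad\nP{c}\le M\sqrt K,\quad\text{where } c=g_{b_1}-\rho .
\]
Both $\rho$ and $c$ have mean zero. We have $|c|\le7\omega$ everywhere and $|c|\le2\eps^2\omega$ on $J$. Cells and pairs do not depend on the sample. By \eqref{eq:scales} and \eqref{eq:net},
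\begin{equation}\label{eq:count}
\log\#\{\text{cells}\}\lesssim\eps^3K,\qquad\log\#\{\text{pairs}\}\lesssim\eps^{-2}K .
\end{equation}
We also note that, by \eqref{eq:scales},
\begin{equation}\label{eq:small}
\nP{(I-\Gamma)d}\lesssim\eps^2\sqrt K\quad\text{whenever }\E_Pd=0\text{ and }\sup|d|\le3\eps^2\omega .
\end{equation}

For $0\le i\le i_*=\lceil\log_2n\rceil$, define the trimmed norms
\[
T_i(b)=\min\{\nP{(g_b-\mu)\one_B}:\ \mu\in\R,\ P(B^c)\le i\delta\}.
\]
They are positively homogeneous in $b$, and $T_0(b)\le\nP{g_b}\le\|b\|_1$.

\begin{lemma}\label{Lem:pair}
If $\|b\|_1\le K$ and $T_i(b)\le\sqrt K$ for some $i\le i_*$, there is a pair whose $b_1$ approximates $b$ as in \eqref{eq:maurey}, with $u=\eps\sqrt{K/n}$. If $i<i_*$, it satisfies $T_{i+1}(b)\le\nP{c}+\eps\sqrt K$.
\end{lemma}

\begin{proof}
Take $\mu$ and $B$ attaining $T_i(b)$. Chebyshev's inequality gives $P(|g_b-\mu|>\omega)\le(i+1)\delta$. Choose $b_0$ and $b_1$ by \eqref{eq:maurey}, and choose $\mu_0$ within $\omega$ of $\mu$. Then $J\subset\{|g_b-\mu|>\omega\}$, so $P(J)\le(i+1)\delta$ and we have a cell.

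On $J^c$ we have $|g_b-\mu|\le5\omega$. Therefore
\[
\nP{\Gamma g_b}^2\le\nP{(g_b-\mu)\one_{J^c}}^2\le(1+25i)K .
\]
Since $c=\Gamma g_{b_1}+(I-\Gamma)(g_{b_1}-g_{b_0})$, \eqref{eq:small} gives $\nP{c}\le M\sqrt K$. Finally, $\Gamma c=\Gamma g_{b_1}$, so $T_{i+1}(b)\le\nP{\Gamma g_b}\le\nP{c}+\eps\sqrt K$.
\end{proof}

\begin{lemma}\label{Lem:large}
Fix $v$ with $\|v\|_\infty\le2M$. Typically, for all cells,
\[
|v^T\rho(X)|\lesssim\eps K\qquad\text{and}\qquad|\rho(X)|^2\lesssim\nP{\rho}^2+\eps^2K\lesssim\delta K^2 .
\]
\end{lemma}

\begin{proof}
Put $d=\rho-m_0=(g_{b_0}-m_0)\one_J$, so that $\rho=d-\E_Pd$. Let $u_l=2^l\omega$, from $l=0$ up to the first $l$ with $u_l\ge2MK/\sqrt n$. There are $\Ot(1)$ levels. Choose $b^l\in\net(u_l)$ with $\sup|g_{b^l}-g_{b_0}|\le u_l$, taking $b^l=0$ at the last level.

Let $d_l$ be the soft-thresholding of $g_{b^l}-\mu_0$ at $3\omega+u_l$. Each $d_l$ vanishes off $J$, and the last is zero. Also, $|d-d_0|\le8\omega$ and $|d_l-d_{l+1}|\le4u_l$. As the cell varies, $d_l-d_{l+1}$ ranges over at most $e^{H_l}$ functions, where we may take $M^2\le H_l\lesssim1+K^2/(nu_l^2)$. By Bernstein's inequality and a union bound, its centered, $v$-weighted sum is typically
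\[
\lesssim u_l\big(\sqrt{n\delta H_l}+H_l\big)\lesssim\sqrt K+\sqrt\delta\,K+\omega\delta K\lesssim\eps K .
\]
The same bound for $d-d_0$, with $\Ot(\eps^3K)$ in place of $H_l$, is $\Ot(\eps^{3/2}K)$. Summing proves the first claim.

For the second claim, note that $nm_0^2\le2\nP{\rho}^2$, so it suffices to bound $|d(X)|^2$ by $\Ot(\nP{d}^2+\eps^2K)$. By Bernstein's inequality and \eqref{eq:count}, the values with $|d|\le16\omega$ contribute $\Ot(\nP{d}^2+\omega^2\eps^3K)$. For each $a=2^l\omega\ge16\omega$ below $\sup|d|$, approximate $b_0$ by $b'\in\net(a/4)$. Then
\[
\{|d|>a\}\subset\{|g_{b'}-\mu_0|>a/2\}\subset\{|d|>a/16\}.
\]
By Chernoff's inequality and \eqref{eq:net}, each middle set typically contains $\Ot(\nP{d}^2/a^2+1+K^2/(na^2))$ sample points. Multiply by $4a^2$ and sum over levels, using $a^2\lesssim K^2/n\le\eps^2K$. Lastly, $\nP{\rho}^2\lesssim\delta K^2$, because $\rho$ has mean zero, is $\Ot(K/\sqrt n)$ on $J$, and is constant elsewhere.
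\end{proof}

\subsection{Curvature of the loss}

The next lemma shows that $\varphi$ acts on the bounded parts $c$ like a quadratic with curvature $\kappa$. It uses the offset to smooth $L$, which is why no structure is needed in $X_A$. We use Theorem 6.6 of \citet{Talagrand}: if $w$ has independent coordinates in an interval of length $\ell$, then a $1$-Lipschitz function of $w$ with convex sublevel sets deviates from its median by more than $x$ with probability at most $4e^{-x^2/(4\ell^2)}$.

\begin{lemma}\label{Lem:curv}
Typically, for all pairs,
\[
\varphi(g_{b_1}(X))\ge\frac\kappa2\nP{c}^2-\Ot(\eps K),\qquad \varphi(c(X))\le\frac\kappa2\nP{c}^2+\Ot(\eps K).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: the mean.} Fix $a\in\R^n$, and put $\kappa_a=\xi^T\nabla L(\sigma\xi+a)/(n\sigma)$. Let $\nu$ be a law on $[-8\omega,8\omega]$ with mean zero and variance $t/n$, where $t\le2M^2K$. Let $w$ have independent coordinates with law $\nu$. We claim that, with probability $1-O(e^{-\eps^2K})$ over $\xi$, all such $\nu$ satisfy
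\begin{equation}\label{eq:delta}
\Delta(\nu):=\E_wL(\sigma\xi+a+w)-L(\sigma\xi+a)=\kappa_at/2+\Ot(\eps K).
\end{equation}

The function $u\mapsto\E L(\sigma\xi+u)$ has third partial derivatives bounded by $M/\sigma$. Replacing the $w_i$ one at a time by $N(0,t/n)$ variables therefore changes $\E_\xi\Delta(\nu)$ by $\Ot(\omega t)$. Let $\ell(x)=\E L(x\xi+a)$. Its derivative is $Mn$-Lipschitz, and $\ell'(\sigma)=n\sigma\E\kappa_a$. Hence
\[
\E_\xi\Delta(\nu)=\ell\big(\sqrt{\sigma^2+t/n}\,\big)-\ell(\sigma)+\Ot(\omega t)=\tfrac t2\E\kappa_a+\Ot(\omega K+K^2/n).
\]
As a function of $\xi$, $\Delta(\nu)$ is $M\sqrt t$-Lipschitz. On the ball $|\xi|\le2\sqrt n$, the function $\kappa_a$ is $\Ot(n^{-1/2})$-Lipschitz. Gaussian concentration now gives \eqref{eq:delta} for a single $\nu$, with failure probability $O(e^{-2\eps^2K})$.

To obtain uniformity, round values smaller than $\eps\sqrt{K/n}$ in magnitude to zero. Round the other values to a geometric grid of ratio $1+\eps$, and round the resulting probabilities to multiples of $n^{-2}$. The grid has at most $\eps^{-2}$ points, so the laws fall into $\exp\{\Ot(\eps^{-2})\}$ classes. Two laws in one class can be coupled with $\E|w-w'|^2\lesssim\eps^2K$. Their values of $\Delta$ then differ by $\Ot(\eps K)$, because both laws are centered and $\nabla L$ is Lipschitz. A union bound over one law from each class proves the claim.

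Now $\E_w\varphi(a+w)=\varphi(a)+\Delta(\nu)$. Moreover,
\[
t|\kappa_a-\kappa|\le\frac{t\,|\xi|\,|\nabla\varphi(a)|}{n\sigma}\le\varphi(a)+\Ot(K^2/n).
\]
Consequently, $\E_w\varphi(a+w)\ge\kappa t/2-\Ot(\eps K)$. For $a=0$, we have $\E_w\varphi(w)=\kappa t/2+\Ot(\eps K)$.

\emph{Step 2: concentration.} Given $\xi$, $a$ and $\nu$, Talagrand's inequality and $\omega\le\eps^{16}$ show that
\[
\sqrt{\varphi(a+w)}=\sqrt{\E_w\varphi(a+w)}+\Ot(\eps\sqrt K)
\]
except with probability $O(e^{-\eps^{-3}K})$. Taking $a=0$ and $w=c(X)$, a union bound over pairs proves the second inequality of the lemma.

\emph{Step 3: large values.} Fix a cell, and condition on the positions and values of the rows that lie in $J$. Typically there are $\Ot(n\delta)$ such rows for every cell. The vector $a=\rho(X)$ is now fixed. Replace these rows by independent draws from $P(\cdot\mid J^c)$ to obtain $X'$.

For each pair in the cell, $w=c(X')-\E_P[c\mid J^c]\one$ is as in Step 1, with $t=\nP{c}^2+\Ot(\eps K)$. We have $|\E_P[c\mid J^c]|\lesssim\eps^2\omega\delta$, and $|c|\le2\eps^2\omega$ on $J$. By Bernstein's inequality, the sum of $w_i^2$ over the replaced rows is $\Ot(\delta K+\omega^2\eps^{-3}K)$, except with probability $e^{-\eps^{-3}K}$. Hence $|w-c(X)|\lesssim\eps\sqrt K$.

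Since $g_{b_1}(X)=a+c(X)$ and $\sqrt\varphi$ is Lipschitz, Steps 1 and 2 give the first inequality. Step 1 is used once per cell, and the other bounds once per pair. By \eqref{eq:count}, the union bounds succeed.
\end{proof}

\subsection{The optimal value}

The next lemma is a form of Lindeberg's replacement method \citep{Chatterjee}.

\begin{lemma}\label{Lem:lind}
Fix $v$ with $\|v\|_\infty\le2M$, a nonempty set of pairs, and a real number $o$ for each pair. Let $t=|v|/\sqrt n$, $\mathcal S=\max\{v^Tc(X)+o\}$ and $\mathcal S^*=\max\{t\ip{z}{c}+o\}$. Then $|\mathcal S-\E\mathcal S^*|\lesssim\eps K$ with probability at least $1-2e^{-\eps^2K}$.
\end{lemma}

\begin{proof}
Put $\vartheta=\eps^{-3}$ and $Z=\sum\exp\{\vartheta(v^Tc(X)+o)\}$. By \eqref{eq:count}, $\vartheta^{-1}\log Z=\mathcal S+\Ot(\eps K)$, and the same holds for the Gaussian version $Z^*$. We compare $\E Z^a$ with $\E(Z^*)^a$ for $a=\pm\eps^4$.

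For one observation $i$ at a time, replace the vector $Y=(v_ic(x_i))_c$ by a centered Gaussian vector with the same covariance. Given the other observations, $Z^a$ is a fixed multiple of $\psi(1)$, where $\psi(x)=[e^{x\vartheta Y}]^a$. Here the brackets denote an average over pairs, with weights that do not depend on $Y$.

The expectations of $\psi'(0)$ and $\psi''(0)$ agree for the two versions of $Y$. They are $0$ and $\Ot(\vartheta^2K/n)$, respectively. For $0\le x\le1$, differentiation and Jensen's inequality give
\[
|\psi'''(x)|\lesssim\vartheta^3\big[|Y|^3e^{x\vartheta Y}\big]\big[e^{x\vartheta Y}\big]^{a-1}\le\vartheta^3\big[|Y|^3e^{x\vartheta Y-(1-a)x\vartheta[Y]}\big].
\]
Each coordinate of $Y$ has variance $\Ot(K/n)$, and is either Gaussian or bounded by $14M\omega$. So the right side has expectation $\Ot(\vartheta^3\omega K/n)=\Ot(\eps^7K/n)$. Each replacement thus multiplies $\E Z^a$ by $1+\Ot(\eps^7K/n)$.

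The variable $\mathcal S^*$ is $\Ot(\sqrt K)$-Lipschitz in $z$. Gaussian concentration and the comparison above give $\log\E\exp\{\pm\eps(\mathcal S-\E\mathcal S^*)\}\le\Ot(\eps^2K)$. Markov's inequality completes the proof.
\end{proof}

Let $\zeta=M^{-20}$. We use three choices of $(v,\kappa',\gamma')$, each of which is fixed once $\xi$ is given:
\begin{equation}\label{eq:triples}
(r,\ \kappa/2,\ \gamma-M^{-6}),\qquad(r-\zeta\xi,\ \kappa,\ \gamma),\qquad(r+\zeta\xi,\ \kappa,\ \gamma).
\end{equation}
By Lemma~\ref{Lem:gauss} and \eqref{eq:tail},
\begin{equation}\label{eq:Dbound}
D_\gamma(\tau)\le D_{\gamma-M^{-6}}(\tau)\le M^2k .
\end{equation}

\begin{lemma}\label{Lem:value}
Typically, the following hold.
\begin{enumerate}[label=(\alph*)]
\item Every $b$ as in Lemma~\ref{Lem:pair} has a pair as described there such that, for each triple in \eqref{eq:triples},
\[
v^Tg_b(X)-\varphi(g_b(X))+\frac{\kappa-\kappa'}2\nP{c}^2-\gamma'\|b\|_1\le\frac{D_{\gamma'}(|v|/\sqrt n)}{\kappa'}+\Ot(\eps K).
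\]
\item $G(\hat b)\ge D_\gamma(\tau)/\kappa-\Ot(\eps K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix a cell, and apply Lemma~\ref{Lem:lind} to its pairs with $o=-\kappa'\nP{c}^2/2-\gamma'\|b_1\|_1$. Decompose $tz=s+h$ at the threshold $\gamma'$. Since $\ip{s}{g_{b_1}}\le\gamma'\|b_1\|_1$,
\[
t\ip{z}{c}+o\le\nP{h}^2/(2\kappa')-\ip{s}{\rho}.
\]
The last term is odd in $z$, so $\E\mathcal S^*\le D_{\gamma'}(t)/\kappa'$. A union bound over cells gives $v^Tc(X)+o\le D_{\gamma'}(t)/\kappa'+\Ot(\eps K)$ for all pairs. Lemmas~\ref{Lem:large} and~\ref{Lem:curv} then give the claim with $b_1$ in place of $b$. To pass to $b$, include the three vectors $X_N^Tv/\sqrt n$ in \eqref{eq:maurey}, and use the Lipschitz property of $\sqrt\varphi$.

(b) Take $t=\tau$ in \eqref{eq:dual}. Evaluating the objective with threshold $\gamma-M^{-6}$ at $b^*$ shows that $M^{-6}\E\|b^*\|_1\le D_{\gamma-M^{-6}}(\tau)/\kappa$. By \eqref{eq:Dbound}, both $\E\|b^*\|_1$ and $\E\nP{g_{b^*}}^2$ are at most $K/M$. With probability at least $1/2$ over $z$, we therefore have
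\[
\|b^*\|_1\le K,\qquad\nP{g_{b^*}}\le\sqrt K,\qquad\nP{h}^2/2=D_\gamma(\tau)+\Ot(\sqrt K),\qquad\max_j|\ip{z}{a_j}|\le M,
\]
and also $|\ip{h}{\rho}|+|\ip{z}{\rho}|\lesssim\eps\sqrt K\nP{\rho}$ for every cell. The last bound follows from Lemma~\ref{Lem:gauss} and \eqref{eq:count}.

On this event, apply Lemma~\ref{Lem:pair} to $b^*$ with $i=0$, including the vector $(\ip{z}{a_j})_j$ in \eqref{eq:maurey}. By \eqref{eq:small},
\[
\nP{\rho}^2=\ip{\rho}{g_{b_0}}=\ip{\rho}{h}/\kappa+\ip{\rho}{(I-\Gamma)(g_{b_0}-g_{b^*})}\lesssim\eps\sqrt K\nP{\rho}.
\]
Thus $\nP{\rho}\lesssim\eps\sqrt K$. With $o=-\kappa\nP{c}^2/2-\gamma\|b_1\|_1$, it follows that $\tau\ip{z}{c}+o\ge D_\gamma(\tau)/\kappa-\Ot(\eps K)$.

Now consider the set of all pairs obeying this bound on $\nP{\rho}$. By Gaussian concentration, $\E\mathcal S^*\ge D_\gamma(\tau)/\kappa-\Ot(\eps K)$ for this set. By Lemma~\ref{Lem:lind}, one of its pairs satisfies the same lower bound for $r^Tc(X)+o$. For that pair, Lemma~\ref{Lem:large} gives $|r^T\rho(X)|\lesssim\eps K$ and $|\rho(X)|\lesssim\eps\sqrt K$. Lemma~\ref{Lem:curv} then gives $\varphi(g_{b_1}(X))\le\kappa\nP{c}^2/2+\Ot(\eps K)$. The claim follows from $G(\hat b)\ge G(b_1)$.
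\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:main}]
We first show that Lemma~\ref{Lem:value}(a) applies to $\hat b$. By concavity, $G\ge0$ on the segment from $0$ to $\hat b$. Suppose that $b$ lies on this segment, with $\|b\|_1\le K$ and $T_i(b)\le\sqrt K$. The first triple in \eqref{eq:triples} and \eqref{eq:Dbound} give
\[
\frac\kappa4\nP{c}^2+M^{-6}\|b\|_1\le3M^3k .
\]
Since $K\ge M^{10}k$, we conclude that
\begin{equation}\label{eq:loc}
\|b\|_1<K,\qquad\text{and}\qquad T_{i+1}(b)\le\sqrt K/2\quad\text{if }i<i_* .
\end{equation}

Let $b$ be the last point of the segment with $\|b\|_1\le K$. If $T_i(b)>\sqrt K$, we can apply \eqref{eq:loc} to $b\sqrt K/T_i(b)$. In all cases, therefore, $T_{i+1}(b)\le\max\{T_i(b),\sqrt K\}/2$. Starting from $T_0(b)\le K\le n$, we obtain $T_{i_*}(b)\le\sqrt K$. Then \eqref{eq:loc} gives $\|b\|_1<K$, so $b=\hat b$.

For the pair associated with $\hat b$, we have $|c(X)|^2\le49n\omega^2=49K/\delta$. Lemma~\ref{Lem:large} now gives $|U|^2\lesssim\delta K^2$, which is the first claim. Next, $G(\hat b)\ge0$ implies
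\[
|\hat r-r|^2=|\nabla\varphi(U)|^2\le2M\varphi(U)\le2M\,r^TU\lesssim K .
\]
So $|\hat r|/\sqrt n=\tau+\Ot(\eps^{20})$, and \eqref{eq:tail} gives the second claim.

Finally, put $\tau_\pm=|r\mp\zeta\xi|/\sqrt n$. Then $|\tau_\pm-\tau|\le2\zeta$, and
\[
\tau_\pm^2-\tau^2=\pm2\zeta\sigma\kappa+\zeta^2|\xi|^2/n=\pm2\zeta\sigma\kappa\{1+O(M^{-18})\}.
\]
Apply Lemma~\ref{Lem:value}(a) to $\hat b$ with each of the last two triples, and subtract part (b). This gives
\[
\frac{D_\gamma(\tau)-D_\gamma(\tau_-)}{\zeta\sigma\kappa}-\Ot(\eps K)\le-\frac{\xi^TU}\sigma\le\frac{D_\gamma(\tau_+)-D_\gamma(\tau)}{\zeta\sigma\kappa}+\Ot(\eps K).
\]
By \eqref{eq:tail}, $F(\gamma/t)=\{1+O(M^{-10})\}\FD_0$ for $\tau_-\le t\le\tau_+$. Integrating the bound on $D_\gamma'$ in Lemma~\ref{Lem:gauss}, the quotient on the right is at most $(1+M^{-9})(p_0/p)\FD_0$. In the uncorrelated case, the quotient on the left is at least $(1-M^{-9})(p_0/p)\FD_0$. This proves the remaining claims.
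\end{proof}

\section{Case study: logistic regression without the offset}

The offset cannot be omitted from Theorem~\ref{Thm:main}. In the following example, one group of features varies only within a subpopulation. Fitting these features shifts the average fitted probability in that subpopulation, because the logistic function is curved. A second group of features, each nearly an indicator of the subpopulation, then enters the model to correct the shift. Since the outcome is binary, many of them tie and enter together.

\begin{theorem}\label{Thm:fail}
Let the $y_i$ be independent Bernoulli$(0.4)$ variables, and let $\lambda_n^2=1.152\log n/n$. There are $p=2n^3$ noise features satisfying (A1) with $M=10\log n$ such that, with probability tending to one, every solution of the logistic lasso at $\lambda_n$, with an intercept and $\sigma=0$, satisfies
\[
V\ge n/6,\qquad\FDh_{\rm MB}\le n^{0.7},\qquad\FDh\le n^{0.93}.
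\]
Hence, on any grid containing $\lambda_n$, the mFDR rule has false discovery rate tending to one at every fixed level $q>0$. With $\sigma=1/\log n$, on the other hand, (A3) holds at $\lambda_n$ with probability tending to one, and $V\le n^{0.6+o(1)}$.
\end{theorem}

\begin{proof}
Let $m=n^3$. For each observation, independently draw a uniform sign $u$, a uniform label $\ell\in\{1,\dots,m\}$, and standard normal variables $G_1,\dots,G_m$ clipped at $\pm4\sqrt{\log n}$. The features are the standardized versions of
\[
\one\{u=1\}\,G_j\qquad\text{and}\qquad u+\one\{u=-1,\ \ell=j\},\qquad j=1,\dots,m .
\]
Call the second group the \emph{label features}. They all have the same variance, $1+o(1)$.

All statements below hold with probability tending to one. In particular, no clipping occurs and the labels are distinct. Let $H$ be the set of observations with $u=1$, so that $|H|\sim n/2$. Write $\psi$ for the logistic function.

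\emph{Step 1: some label feature is selected.} Suppose not. The optimality conditions for the intercept and for an unobserved label show that the residuals sum to $O(\sqrt{n\log n})$ on each of $H$ and $H^c$. The linear predictor on $H^c$ is a constant $\alpha$, so $\psi(\alpha)=0.4+O(\sqrt{\log n/n})$.

On $H$ the predictor is $\alpha+g$, where $g=Ab$ and $A$ has independent $N(0,1/|H|)$ entries. The condition on the residuals in $H$ becomes
\begin{equation}\label{eq:balance}
\sum_{i\in H}\{\psi(\alpha+g_i)-\psi(\alpha)\}=O(\sqrt{n\log n}).
\end{equation}
Given $\alpha$, the vector $b$ minimizes $\Lambda(b)$, the change in the loss on $H$ plus $\gamma\|b\|_1$, where $\gamma^2\sim1.152\log n$.

Let $Z=A^T(y_H-\bar y_H\one)$. Given $H$ and $y$, its entries are independent centered normals with variance $0.24+o(1)$, and $Z$ is independent of $A^T\one$. Put
\[
\Lambda_0(b)=-Z^Tb+0.12|b|^2+\gamma\|b\|_1 .
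\]
Its minimizer $b^0$ is obtained by soft-thresholding $Z$. The probabilities $\Pr(|Z_j|>\gamma\pm1)$ are $n^{-2.4+o(1)}$. Thus $|b^0|^2$, $\|b^0\|_1$ and the size of $T=\{j:|Z_j|>\gamma-1\}$ are all $n^{0.6+o(1)}$.

Let $\mathcal B=\{b:\|b\|_1\le K,\ |b|^2\le K\}$ with $K=n^{0.61}$. Its Gaussian width is $O(K\sqrt{\log n})$. The matrix deviation inequality and Chevet's inequality \citep[Theorems 9.1.1 and 8.7.1]{Vershynin} give
\[
\E\sup_{\mathcal B}\big||Ab|-|b|\big|=O\big(K\sqrt{\log n/n}\big),\qquad \E\sup_{\mathcal B}\|Ab\|_3=O\big(K\sqrt{\log n/n}+n^{-1/6}\sqrt K\big).
\]
Hence $|Ab|^2=|b|^2+O(n^{0.42})$ and $\|Ab\|_3^3=O(n^{0.42})$ on $\mathcal B$. Since $\|A^T\one\|_\infty=O(\sqrt{\log n})$, Taylor's theorem gives $\Lambda=\Lambda_0+O(n^{0.42})$ there. Also,
\[
\Lambda_0(b)-\Lambda_0(b^0)\ge0.12|b-b^0|^2+\sum_{j\notin T}|b_j| .
\]
So any $b\in\mathcal B$ with $\Lambda(b)\le\Lambda(b^0)$ has $|b-b^0|^2=O(n^{0.42})$ and $\|b-b^0\|_1\le n^{0.51+o(1)}$. Such a point is interior to $\mathcal B$. By convexity, the solution lies in $\mathcal B$ and satisfies these bounds.

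By independence, $|\one^TAb^0|\le n^{0.3+o(1)}$, so $|\sum_ig_i|\le n^{0.51+o(1)}$. The left side of \eqref{eq:balance} is therefore
\[
\psi'(\alpha)\sum_ig_i+\tfrac12\psi''(\alpha)|g|^2+O(\|g\|_3^3)=n^{0.6+o(1)},
\]
because $\psi''(\alpha)\to0.048$. This is a contradiction.

\emph{Step 2: many label features are selected.} Up to a common scale, the score of label $j$ is $\sum_iu_i\hat r_i+R_j$. Here $R_j$ is the residual of the observation in $H^c$ with that label, or zero if there is none. The predictor for that observation is a common constant $\alpha'$ plus a positive multiple of $\hat\beta_j$.

Suppose that $\hat\beta_j>0$ for some label $j$. Then $R_j<1-\psi(\alpha')$. If an observation in $H^c$ with $y_i=1$ had a label $j'$ with $\hat\beta_{j'}\le0$, we would have $R_{j'}\ge1-\psi(\alpha')$. The score of $j'$ would then exceed the threshold attained by $j$, which is impossible. So the labels of all $(0.2+o(1))n$ such observations are selected. If instead $\hat\beta_j<0$, the same argument applies to the observations with $y_i=0$. In both cases $V\ge n/6$.

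\emph{Step 3: the estimates.} We have $\hat v_j\le|x_j|^2/4=(1+o(1))n/4$ uniformly in $j$. Thus $\FDh_{\rm MB}\le n^{3-2.304+o(1)}$. An observation with logistic loss $x$ has squared residual $(1-e^{-x})^2\le0.41x$. The total loss is at most that of the intercept-only model, which is below $0.674n$. So $|\hat r|^2\le0.277n$, and $\FDh\le n^{0.93}$.

Both estimated rates tend to zero at $\lambda_n$. The rule therefore returns a nonempty set, all of whose members are false discoveries. With $\sigma=1/\log n$, the intercept-only fit has $\tau^2\to0.24$, $\kappa\to0.24$ and $\FD_0=n^{0.6+o(1)}$. Theorem~\ref{Thm:main} and Proposition~\ref{Prop:main} give the last claim.
\end{proof}

\section{Discussion}

The two theorems separate what is right from what is wrong in the idea that dependence makes the mFDR estimate conservative. Under any bounded distribution, the gain in fit that the lasso extracts from noise features is governed by a Gaussian model, and in that model orthogonality is the worst case. The number of selected features need not reflect this gain, since with a discrete outcome a small gain can be shared among many tied features. The random offset restores the link between the two. It may vanish as $n$ grows, and it can be used in any lasso software that accepts an offset.

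The guarantee has limits. The constant $C$ produced by the proof is large, and we have not tried to optimize it. Theorem~\ref{Thm:main} should therefore be read as an asymptotic result, with $M$ a power of $\log(np)$ or a small power of $n$. Because of the additive term, it is not informative for models containing only a handful of features. Like the mFDR itself, it concerns features that are independent of both the outcome and the relevant features, and says nothing about indirect associations.

Two questions remain open. One is whether the additive term can be removed, to give control of the expected false discovery proportion for small models. The other is whether a similar theorem holds for nonconvex penalties such as MCP and SCAD, for which neither the dilation identity nor the projection argument is available.

\begin{thebibliography}{99}\small
\bibitem[Bellec and Zhang(2021)]{BZ} Bellec, P.~C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. \emph{Ann. Statist.} 49.
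\bibitem[Belloni and Chernozhukov(2013)]{BC} Belloni, A. and Chernozhukov, V. (2013). Least squares after model selection in high-dimensional sparse models. \emph{Bernoulli} 19.
\bibitem[Benjamini and Yekutieli(2001)]{BY} Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{Ann. Statist.} 29.
\bibitem[Breheny(2019)]{Breheny} Breheny, P. (2019). Marginal false discovery rates for penalized regression models. \emph{Biostatistics} 20.
\bibitem[Cand\`es et~al.(2018)]{Candes} Cand\`es, E., Fan, Y., Janson, L. and Lv, J. (2018). Panning for gold: model-X knockoffs for high dimensional controlled variable selection. \emph{J. R. Stat. Soc. B} 80.
\bibitem[Celentano et~al.(2023)]{CMW} Celentano, M., Montanari, A. and Wei, Y. (2023). The Lasso with general Gaussian designs with applications to hypothesis testing. \emph{Ann. Statist.} 51.
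\bibitem[Chatterjee(2006)]{Chatterjee} Chatterjee, S. (2006). A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34.
\bibitem[Dobriban(2026)]{Dobriban} Dobriban, E. (2026). The Benjamini--Hochberg procedure can fail to control the FDR for correlated two-sided Gaussian tests. arXiv:2607.12208.
\bibitem[Drysdale et~al.(2019)]{Drysdale} Drysdale, E., Peng, Y., Hanna, T.~P., Nguyen, P. and Goldenberg, A. (2019). The false positive control Lasso. arXiv:1903.12584.
\bibitem[Han and Shen(2023)]{HS} Han, Q. and Shen, Y. (2023). Universality of regularized regression estimators in high dimensions. \emph{Ann. Statist.} 51.
\bibitem[Lahiry and Sur(2024)]{LS} Lahiry, S. and Sur, P. (2024). Universality in block dependent linear models with applications to nonparametric regression. arXiv:2401.00344.
\bibitem[Lei(2026)]{Lei} Lei, L. (2026). How much can Gaussian dependence inflate the Benjamini--Hochberg procedure's FDR? arXiv:2607.14812.
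\bibitem[Mesforush and Parhi(2026)]{MP} Mesforush, S. and Parhi, R. (2026). Lasso universality under linearly dependent covariates in the sparse regime. arXiv:2608.08390.
\bibitem[Miller and Breheny(2017)]{MB} Miller, R. and Breheny, P. (2017). Marginal false discovery rate control for likelihood-based penalized regression models. arXiv:1710.11459.
\bibitem[Montanari and Saeed(2022)]{MS} Montanari, A. and Saeed, B. (2022). Universality of empirical risk minimization. arXiv:2202.08832.
\bibitem[Rudelson and Vershynin(2008)]{RV} Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} 61.
\bibitem[Talagrand(1996)]{Talagrand} Talagrand, M. (1996). A new look at independence. \emph{Ann. Probab.} 24.
\bibitem[Tian Harris et~al.(2016)]{Tian} Tian Harris, X., Panigrahi, S., Markovic, J., Bi, N. and Taylor, J. (2016). Selective sampling after solving a convex problem. arXiv:1609.05609.
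\bibitem[Tibshirani and Taylor(2012)]{TT} Tibshirani, R.~J. and Taylor, J. (2012). Degrees of freedom in lasso problems. \emph{Ann. Statist.} 40.
\bibitem[Vershynin(2018)]{Vershynin} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge University Press.
\bibitem[Ye(1998)]{Ye} Ye, J. (1998). On measuring and correcting the effects of data mining and model selection. \emph{J. Amer. Statist. Assoc.} 93.
\bibitem[Zhang and Huang(2008)]{ZH} Zhang, C.-H. and Huang, J. (2008). The sparsity and bias of the Lasso selection in high-dimensional linear regression. \emph{Ann. Statist.} 36.
\bibitem[Zhou(2014)]{Zhou} Zhou, Q. (2014). Monte Carlo simulation for lasso-type problems by estimator augmentation. \emph{J. Amer. Statist. Assoc.} 109.
\bibitem[Zou et~al.(2007)]{ZHT} Zou, H., Hastie, T. and Tibshirani, R. (2007). On the ``degrees of freedom'' of the lasso. \emph{Ann. Statist.} 35.
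\end{thebibliography}

\end{document}
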